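\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Groemer's inequality for log-concave and spherical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathcal C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Blaschke and Groemer, the convex hull of $n$ uniform random points in a convex body of $\R^d$ has the largest expected number of vertices if the body is an ellipsoid. We show that the ball remains extremal among all $(-1)$-concave distributions. This class contains every log-concave distribution and, via gnomonic projection, the uniform distribution on every convex subset of a halfsphere. The inequality is proved, with its equality cases, for all $n$ if the distribution is symmetric, and for $n\ge Cd\ln d$ in general. It fails for $s$-concave distributions whenever $s<-1$. At the expense of one sample point, we obtain for every $n$ also comparisons for the law of the probability content and for the probability of convex position.
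\end{abstract}

\section{Introduction}\label{sec1}

One of the oldest questions on random polytopes asks for the convex bodies in which random points are most likely to be vertices of their convex hull. For four points in the plane this is a part of Sylvester's problem, and Blaschke \cite{Bla17} found that ellipses are extremal. Groemer \cite{Gro73}, \cite{Gro74} proved that ellipsoids minimize the expected relative volume of the random polytope, in every dimension and for every number of points. By Efron's identity \cite{Efr65}, they maximize the expected number of vertices. Irlbeck and Kabluchko \cite{IK26} have just shown that they also maximize the probability that all the points are vertices. These theorems concern uniform distributions, and they are all proved by Steiner symmetrization.

Two other families of distributions have since received much attention. The first consists of the uniform distributions on spherically convex sets. B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS17} discovered that in a halfsphere the expected vertex number has a finite limit; see \cite{KMTT19}, \cite{Kab20} for the subsequent development. The second consists of the log-concave distributions. Here the counterpart of the relative volume is the probability content of the random polytope. It has been studied through wet parts \cite{BFGHR20}, \cite{GP26}, \cite{Paf26} and, in high dimensions, through thresholds \cite{BGP22}, \cite{GT25}. These investigations determine orders of magnitude. Exact values are known for special rotationally symmetric laws, see \cite{GK25}. The sharp inequalities of Paouris and Pivovarov \cite{PP17} admit general densities, but they measure the random polytope by its Lebesgue volume, and for a non-uniform law this does not determine the vertex number. To our knowledge, Groemer's bound for the vertex number has not been extended to either family.

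Both families lie in Borell's class $\C$ of $(-1)$-concave distributions, whose densities $f$ are those for which $f^{-1/(d+1)}$ is convex. Like the vertex number, this class is projectively invariant. Our main result, Theorem \ref{T5.1}, says that for $\mu\in\C$ the convex hull of $n$ independent points with distribution $\mu$ has, on average, no more vertices than the convex hull of $n$ uniform points in a ball. Equality holds only for projective images of the uniform distribution on the ball. We prove this for all $n\ge d+2$ if $\mu$ is symmetric, and for all $n\ge Cd\ln d$ without any symmetry, where $C$ is an absolute constant. For non-symmetric $\mu$ and smaller $n$ the exact inequality remains open. However, Theorem \ref{T4.1} gives, for every $n$ and every $\mu\in\C$, a sharp inequality for hulls with one fixed point, and with it comparisons that lose only one sample point. The exponent $-1$, which is that of the halfsphere, is critical: in each larger class of $s$-concave distributions the ball is not extremal (Theorem \ref{T7.1}).

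The proofs rest on a representation theorem. Every $\mu\in\C$ is the law of $Y/\gamma(Y)$, where $Y$ is uniform in a convex body $K$ and $\gamma$ is a positive \emph{concave} function. The body $K$ is the one introduced by Ball \cite{Bal88} and, for heavy tails, by Bobkov \cite{Bob10}. The radial map onto $K$ was used by Milman and Sodin \cite{MS08}, for its Lipschitz properties. What we add is the concavity of $\gamma$ and its effect on convex hulls.

\section{Preliminaries}\label{sec2}

We work in $\R^d$, $d\ge 2$, with scalar product $\langle\cdot\,,\cdot\rangle$, norm $|\cdot|$, Lebesgue measure $\lambda$ and closed unit ball $B$ of volume $\kappa_d$. The uniform probability measure on a convex body $K$ is denoted by $\lambda_K$. We write $\conv$, $\pos$, $\aff$ for convex, positive and affine hulls.

For independent points $X_1,X_2,\dots$ with an absolutely continuous distribution $\mu$, we put
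$$ P_n:=\conv\{X_1,\dots,X_n\},\qquad M_n(\mu):=\E\mu(P_n),\qquad p_n(\mu):=\Pb(f_0(P_n)=n),$$
where $f_0$ is the number of vertices. The letters $Z_1,Z_2,\dots$ always denote independent uniform points in $B$, and $Q_n:=\conv\{Z_1,\dots,Z_n\}$. Since $X_{n+1}$ is a vertex of $P_{n+1}$ with probability $1-M_n(\mu)$, we have Efron's identity
\begin{equation}\label{efron}
\E f_0(P_{n+1})=(n+1)(1-M_n(\mu)).
\end{equation}

By $\C$ we denote the class of probability measures with a density $f$ such that $\Omega:=\{f>0\}$ is open and convex and $f^{-1/(d+1)}$ is convex on $\Omega$. More generally, by Borell \cite{Bor75}, a measure with a density is $s$-concave, for $s<0$, if and only if some version $f$ of the density has the property that $f^{-1/\alpha}$ is convex, where $\alpha=d-1/s$. The class $\C$ corresponds to $s=-1$. It contains all log-concave probability measures with a density. The gnomonic projection maps the uniform distribution on a convex subset of a halfsphere of ${\mathbb S}^d$, with interior points, to a measure with density $c(1+|x|^2)^{-(d+1)/2}$ on a convex set. This measure belongs to $\C$, and the projection preserves convex hulls.

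A \emph{projective ball} is the image of $\lambda_B$ under a nonsingular projective map whose denominator is positive on $\inn B$. Such a map preserves convex hulls, so it does not change $M_n$. From its Jacobian one sees that a projective ball has a density for which $f^{-1/(d+1)}$ is affine on the convex set $\Omega$. In particular, the log-concave projective balls are the uniform distributions on ellipsoids.

We use three extremal properties of the ball. Let $Y_1,Y_2,\dots$ be independent and uniform in a convex body $K$. Groemer \cite{Gro74} proved that
\begin{equation}\label{groemer}
M_n(\lambda_K)\ge M_n(\lambda_B)\qquad (n\ge d+1),
\end{equation}
with equality if and only if $K$ is an ellipsoid. Paouris and Pivovarov \cite{PP17} proved that, for $n\ge d$,
\begin{equation}\label{pp}
\lambda_K(\conv\{0,Y_1,\dots,Y_n\})\ \succeq\ \lambda_B(\conv\{0,Z_1,\dots,Z_n\}),
\end{equation}
where $U\succeq U'$ means that $\Pb(U>a)\ge\Pb(U'>a)$ for all $a$. By \cite[Theorem 1]{IK26},
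\begin{equation}\label{ik}
p_n(\lambda_K)\le p_n(\lambda_B)\qquad(n\ge d+2).
\end{equation}

Every closed halfspace containing the centroid of $K$ has $\lambda_K$-measure at least $1/e$ (Gr\"unbaum \cite{Gru60}). We call $K$ \emph{isotropic} if $Y_1$ has mean zero and the identity as covariance matrix. Then
\begin{equation}\label{kls}
B\subset K\subset (d+1)B
\end{equation}
by \cite[Theorem 4.1]{KLS95}. The Vysochanski\u{\i}--Petunin inequality (see \cite{Puk94}) says that a unimodal random variable $U$ satisfies $\Pb(|U-a|\ge r)\le\max\{4q/9,\,(4q-1)/3\}$, where $q=\E(U-a)^2/r^2$. Let $K$ be isotropic and $|\theta|=1$. The variable $\langle Y_1,\theta\rangle$ is log-concave and hence unimodal. With $a=-1/0.97$ and $r=0.97-a$ we have $q=1/(1+0.97^2)$, and therefore
\begin{equation}\label{vp}
\Pb(\langle Y_1,\theta\rangle\ge 0.97)<0.36.
\end{equation}
What will matter is that $0.36<1/e$.

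\section{A Radial Transformation}\label{sec3}

Let $\mu\in\C$ have density $f$. For $o\in\Omega$, let $K_o$ be the star-shaped set with radial function
\begin{equation}\label{rho}
\rho_o(\theta):=\left(d\int_0^\infty f(o+r\theta)\,r^{d-1}\,\D r\right)^{1/d},\qquad|\theta|=1.
\end{equation}

\begin{Theorem}\label{T3.1}
Let $\mu\in\C$ and $0\in\Omega$. Then $K:=K_0$ is a convex body with $0\in\inn K$, and there is a positive concave function $\gamma$ on $\inn K$ such that
$$ S(y):=y/\gamma(y)$$
is a bijection from $\inn K$ to $\Omega$ which maps $\lambda_K$ to $\mu$. Further, for $y_1,\dots,y_n\in\inn K$,
\begin{equation}\label{incl}
S(\conv\{0,y_1,\dots,y_n\})\subset\conv\{0,Sy_1,\dots,Sy_n\}.
\end{equation}
\end{Theorem}

The convexity of $K$ is the theorem of Ball and Bobkov. In \cite{CFPP15} it is derived from the functional form of Brunn's principle. We apply the same principle with one more variable, namely the endpoint of the radial integration.

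\begin{proof}
The function $W(x,s):=s f(x/s)^{-1/(d+1)}$ is convex on the convex cone $\{(x,s):s>0,\ x/s\in\Omega\}$. We put $W=\infty$ elsewhere. The convex set $\{W\le 1\}\subset\R^{d+1}$ has interior points and volume $1/(d+1)$, so it is bounded. It contains $f(x)^{1/(d+1)}(x,1)$ for $x\in\Omega$, which shows that
\begin{equation}\label{decay}
f(x)\le c_\mu(1+|x|)^{-(d+1)}
\end{equation}
with a constant $c_\mu$. For $x\in\R^d$ and $s>0$, define
$$ g(x,s):=\left(d\int_s^\infty W(x,\tau)^{-(d+1)}\,\D\tau\right)^{-1/d}=\left(d\int_0^{1/s}f(rx)\,r^{d-1}\,\D r\right)^{-1/d}.$$
This function is positive, finite, homogeneous of degree one, and nondecreasing in $s$. The function $(x,s,\tau)\mapsto{\bf 1}\{0<s<\tau\}W(x,\tau)^{-(d+1)}$ is $(-1/(d+1))$-concave. By the Borell--Brascamp--Lieb theorem \cite{Bor75}, \cite{BL76}, its integral with respect to the single variable $\tau$ is $(-1/d)$-concave. Thus $g$ is convex. As $s\downarrow 0$, it converges to the gauge function of $K$. Since $\rho_0$ is positive and bounded, $K$ is a convex body with $0\in\inn K$. Polar coordinates give $\lambda(K)=1$.

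Let $T(x):=x/g(x,1)$, so that
$$ T(r\theta)=\left(d\int_0^r f(\tau\theta)\,\tau^{d-1}\,\D\tau\right)^{1/d}\theta\qquad(r\ge0,\ |\theta|=1).$$
On each ray from $0$, this is an increasing bijection from the part in $\Omega$ to the part in $\inn K$. Again by polar coordinates, $T$ maps $\mu$ to $\lambda_K$. We put $S:=T^{-1}$ and $\gamma(y):=1/g(Sy,1)$. Then $Sy=y/\gamma(y)$ and $g(y,\gamma(y))=1$. Since $y/\gamma(y)\in\Omega$, the function $g(y,\cdot)$ is strictly increasing near $\gamma(y)$. Hence, for $y\in\inn K$ and $s>0$, the conditions $s\le\gamma(y)$ and $g(y,s)\le1$ are equivalent. The convexity of $g$ now shows that $\gamma$ is concave.

To prove (\ref{incl}), we note that $y=\sum_i a_iy_i$ can be written as $Sy=\sum_i(a_i\gamma(y_i)/\gamma(y))Sy_i$. Consequently,
\begin{equation}\label{key}
y=\sum_i a_iy_i,\quad a_i\ge 0,\quad \gamma(y)\ge\sum_i a_i\gamma(y_i)\quad\Longrightarrow\quad Sy\in\conv\{0,Sy_1,\dots,Sy_n\}.
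\end{equation}
If $\sum_i a_i\le1$, the last hypothesis is satisfied, since concavity gives
\begin{equation}\label{conc}
\gamma(y)-\sum_i a_i\gamma(y_i)\ge\Big(1-\sum_i a_i\Big)\gamma(0).
\end{equation}
This completes the proof.
\end{proof}

Since $S$ preserves rays from $0$, a halfspace with $0$ in its boundary has the same measure under $\mu$ and under $\lambda_K$.

In Section \ref{sec5} we shall need a good choice of the origin. The same normalization was used by Fradelizi and Meyer \cite{FM07} for functional Santal\'o inequalities. We include a proof that covers heavy tails.

\begin{Lemma}\label{L3.2}
For $\mu\in\C$ there is a point $o\in\Omega$ such that $K_o$ has centroid $0$.
\end{Lemma}

\begin{proof}
A ray from a point of $\Omega$ meets $\partial\Omega$ at most once, and $f$ is continuous off $\partial\Omega$. By (\ref{rho}), (\ref{decay}) and dominated convergence, the centroid $c(o)$ of $K_o$ depends continuously on $o\in\Omega$.

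Let $D(o):=\min_{|\theta|=1}\mu\{x:\langle x-o,\theta\rangle\ge0\}$. This function is continuous and quasi-concave, vanishes outside $\Omega$, and tends to zero at infinity. By Rado's theorem \cite{Rad46}, there is a point $z$ with $D(z)\ge1/(d+1)$. Put $\eps:=1/(2d+2)$. The set $A:=\{D\ge\eps\}$ is a convex body in $\Omega$, and $z\in\inn A$.

For $o\in\partial A$, choose $\theta$ with $\mu\{x:\langle x-o,\theta\rangle\ge0\}=\eps$. Then $\langle z-o,\theta\rangle<0$, since $D(z)>\eps$. Also $\langle c(o),\theta\rangle<0$, by Gr\"unbaum's inequality, because $\lambda_{K_o}\{y:\langle y,\theta\rangle\ge0\}=\eps<1/e$. Thus the linear homotopy between the vector fields $c(o)$ and $z-o$ has no zero on $\partial A$. The second field has nonzero degree, so $c$ has a zero in $A$.
\end{proof}

\section{Probability Content and Convex Position}\label{sec4}

The inclusion (\ref{incl}) involves the origin as an additional point. If this point is either kept fixed or taken from the sample, then the theorems for convex bodies carry over directly.

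\begin{Theorem}\label{T4.1}
Let $\mu\in\C$ and $n\ge d$. For every $o\in\Omega$,
\begin{equation}\label{4.1}
\mu(\conv\{o,X_1,\dots,X_n\})\ \succeq\ \lambda_B(\conv\{0,Z_1,\dots,Z_n\}).
\end{equation}
Further,
\begin{equation}\label{4.2}
\mu(P_{n+1})\ \succeq\ \lambda_B(Q_n)\qquad\text{and}\qquad p_{n+1}(\mu)\le p_n(\lambda_B).
\end{equation}
\end{Theorem}

Inequality (\ref{4.1}) is sharp, as $\mu=\lambda_B$ and $o=0$ show. For $n=d$ it extends Busemann's random simplex inequality \cite{Bus53}.

\begin{proof}
We translate $o$ to the origin and write $X_i=SY_i$, with independent uniform points $Y_i$ in $K$, according to Theorem \ref{T3.1}. By (\ref{incl}),
$$ \mu(\conv\{0,X_1,\dots,X_n\})\ge\lambda_K(\conv\{0,Y_1,\dots,Y_n\}),$$
and (\ref{4.1}) follows from (\ref{pp}).

For (\ref{4.2}), we condition on $X_{n+1}=o$, which lies in $\Omega$ almost surely. The first assertion then follows from (\ref{4.1}). If some $Y_j$ lies in the convex hull of the other $Y_i$, then by (\ref{incl}) the point $X_j$ lies in the convex hull of $o$ and the other $X_i$. Hence the conditional probability of convex position is at most $p_n(\lambda_K)$. We conclude by (\ref{ik}), the case $n\le d+1$ being trivial.
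\end{proof}

By (\ref{4.2}), every upper bound for the moments or the tails of the volume missed in a ball holds, with the same constants and one more point, for the mass missed by any log-concave or spherical sample. For example, the threshold for the ball found in \cite{BCGTT19} gives $\inf_{\mu\in\C}M_n(\mu)\to1$ as $d\to\infty$, if $n\ge d^{(1+\eps)d/2}$ with a fixed $\eps>0$. The ball itself shows that the exponent $d/2$ is best possible.

\section{Vertex Number}\label{sec5}

We now remove the additional point. We say that $\mu$ has a \emph{centre} if there is a point $o$ such that every hyperplane through $o$ bisects $\mu$. Centrally symmetric measures have a centre.

\begin{Theorem}\label{T5.1}
There is an absolute constant $C$ with the following property. Let $\mu\in\C$ and $n\ge d+1$, and suppose that $\mu$ has a centre or that $n\ge Cd\ln d$. Then
\begin{equation}\label{5.1}
\E\mu(P_n)\ge\E\lambda_B(Q_n)\qquad\text{and}\qquad\E f_0(P_{n+1})\le\E f_0(Q_{n+1}).
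\end{equation}
Equality holds if and only if $\mu$ is a projective ball.
\end{Theorem}

Among log-concave measures, the extremal ones are thus the uniform distributions on ellipsoids. For $d=2$ and $n=3$, Blaschke's bound $p_4(\mu)\le1-35/(12\pi^2)$ holds for every symmetric log-concave measure. On the sphere, we get the following.

\begin{Corollary}\label{C5.2}
Let $P_{n+1}$ be the spherical convex hull of $n+1\ge d+2$ independent uniform points in a closed convex subset, with interior points, of a halfsphere of ${\mathbb S}^d$. If the set is symmetric about one of its interior points, or if $n\ge Cd\ln d$, then $\E f_0(P_{n+1})<\E f_0(Q_{n+1})$. The bound cannot be improved.
\end{Corollary}

Indeed, $(1+|x|^2)^{1/2}$ is not affine on any open set, so the gnomonic image is not a projective ball. For caps with radius tending to zero, the rescaled gnomonic images converge to $\lambda_B$ in total variation.

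For the proof of Theorem \ref{T5.1}, we deform the uniform sample into the given one and count how often a test point enters and leaves the convex hull. Counting crossings along a continuous motion is a familiar device; for a recent use with random convex hulls, see \cite{KT26}. Here, concavity forces all crossings to have the same direction relative to the origin.

Let $K$ be a convex body with $0\in\inn K$, let $\gamma$ be positive and concave on $\inn K$, and let $\mu$ be the image of $\lambda_K$ under $S(y)=y/\gamma(y)$. Let $Y_0,\dots,Y_n$ be independent and uniform in $K$. For $s\in[0,1]$, we put
$$ \gamma_s:=1-s+s\gamma,\qquad y^s:=(y,\gamma_s(y))\in\R^{d+1},\qquad H_s:=\big\{Y_0^s\in\pos\{Y_1^s,\dots,Y_n^s\}\big\}.$$
The event $H_s$ says that $Y_0/\gamma_s(Y_0)$ lies in the convex hull of the points $Y_i/\gamma_s(Y_i)$. Thus $\Pb(H_0)=M_n(\lambda_K)$ and $\Pb(H_1)=M_n(\mu)$.

For linearly independent $y_1,\dots,y_d\in\inn K$, we define
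$$ \Gamma(y_1,\dots,y_d):=\Big\{y=\sum_{i=1}^d a_iy_i\in\inn K:\ a_i>0,\ \sum_i a_i>1,\ \gamma(y)>\sum_i a_i\gamma(y_i)\Big\}.$$
For $y$ in this set, the affine function
\begin{equation}\label{psi}
\psi(s):=\gamma_s(y)-\sum_i a_i\gamma_s(y_i)
\end{equation}
satisfies $\psi(0)<0<\psi(1)$. Let $s$ be its zero, let $w\ne0$ be the vector with $\langle w,y_i\rangle=\gamma_s(y_i)$ for $i=1,\dots,d$, and put
$$ t(y,y_1,\dots,y_d):=\lambda_K\{z:\gamma_s(z)<\langle w,z\rangle\}.$$
Since $\gamma_s$ is positive, and bounded away from zero near $0$, we have
\begin{equation}\label{tbound}
t(y,y_1,\dots,y_d)<\lambda_K\{z:\langle w,z\rangle>0\}.
\end{equation}
We abbreviate $\Gamma:=\Gamma(Y_1,\dots,Y_d)$ and $t:=t(Y_0,Y_1,\dots,Y_d)$.

\begin{Lemma}\label{L5.3}
For $n\ge d+1$,
\begin{equation}\label{ident}
M_n(\mu)-M_n(\lambda_K)=\binom nd\,\E\Big[{\bf 1}\{Y_0\in\Gamma\}\big((1-t)^{n-d}-t^{n-d}\big)\Big].
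\end{equation}
Further,
\begin{equation}\label{lossid}
\Pb(H_0\setminus H_1)\le\binom nd\,\E\big[{\bf 1}\{Y_0\in\Gamma\}\,t^{n-d}\big].
\end{equation}
\end{Lemma}

\begin{proof}
Almost surely, any $d$ of the points $Y_0,\dots,Y_n$ are linearly independent. Their lifts $Y_i^s$ then span a hyperplane of the form $\{(z,\langle w,z\rangle):z\in\R^d\}$. For fixed $s$ and $w$, the set $\{z:\gamma_s(z)=\langle w,z\rangle\}$ meets each ray from $0$ at most once, because $r\mapsto\gamma_s(r\theta)/r$ is strictly decreasing. It is therefore a null set.

The determinant of $d+1$ of the lifts is an affine function of $s$. By the preceding remark, it is almost surely nonzero at $s=0$ and $s=1$, so it has at most one zero in $[0,1]$, where it changes sign. Two different index sets $J,J'$ have, almost surely, no common zero. To see this, choose $j\in J'\setminus J$ and condition on all points except $Y_j$. This fixes the zero belonging to $J$, and a common zero would require $Y_j$ to lie in a fixed null set. We discard all these exceptional events.

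The points $Y_i/\gamma_s(Y_i)$ move continuously. Hence the indicator of $H_s$ is constant near $s_0$, unless $Y_0^{s_0}$ lies in the boundary of $\pos\{Y_1^{s_0},\dots,Y_n^{s_0}\}$. In that case, $Y_0^{s_0}=\sum_{i\in I}a_iY_i^{s_0}$ for a unique $d$-element set $I\subset\{1,\dots,n\}$, and all $a_i$ are positive. The corresponding function (\ref{psi}) is a nonzero multiple of the determinant belonging to $I\cup\{0\}$, so it changes sign at $s_0$. By (\ref{conc}), $\psi(0)>0$ implies $\psi(1)>0$. Therefore $\psi(0)<0<\psi(1)$, which means that $Y_0\in\Gamma(Y_i:i\in I)$.

Conversely, suppose that $Y_0\in\Gamma(Y_i:i\in I)$, and let $s_0$ be the zero of $\psi$. At time $s_0$, the lift of $Y_0$ passes upwards, with respect to the last coordinate, through the relative interior of $\pos\{Y_i^{s}:i\in I\}$. None of the remaining $n-d$ lifts lies in the hyperplane spanned by this cone. If they all lie above it, then the cone is a facet and the indicator of $H_s$ jumps by $+1$. If they all lie below it, the indicator jumps by $-1$. Otherwise $Y_0^{s_0}$ is an interior point and there is no jump. Given $Y_0$ and $(Y_i)_{i\in I}$, the first two cases have probabilities $(1-t)^{n-d}$ and $t^{n-d}$, with $t$ evaluated at these points.

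Summing the jumps over all $I$ and taking expectations, we obtain (\ref{ident}). On $H_0\setminus H_1$ there is at least one negative jump, which gives (\ref{lossid}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
By (\ref{efron}), the two inequalities in (\ref{5.1}) are equivalent, and projective balls give equality. We shall choose the origin in $\Omega$ so that the body $K$ and the function $\gamma$ of Theorem \ref{T3.1} satisfy
\begin{equation}\label{goal}
M_n(\mu)\ge M_n(\lambda_K),\quad\text{with equality only if $\gamma$ is affine.}
\end{equation}
Together with (\ref{groemer}), this proves (\ref{5.1}). In the case of equality, $\gamma$ is affine and $K$ is an ellipsoid, so $\mu$ is a projective ball.

\medskip\noindent{\em Measures with a centre.} The centre lies in $\Omega$, and we take it as the origin. Every hyperplane through $0$ then bisects $K$, and (\ref{tbound}) gives $t<1/2$. The integrand in (\ref{ident}) is thus positive on $\{Y_0\in\Gamma\}$, and the inequality in (\ref{goal}) follows. Suppose that $\gamma$ is not affine. Then the concavity inequality is strict on some segment. By continuity, there are linearly independent $y_1,\dots,y_d\in\inn K$ and a convex combination $z=\sum_i b_iy_i$, with all $b_i>0$, such that $\gamma(z)>\sum_i b_i\gamma(y_i)$. For small $\eps>0$ we have $(1+\eps)z\in\Gamma(y_1,\dots,y_d)$, and this is an open condition on all $d+1$ points. Hence $\Pb(Y_0\in\Gamma)>0$, and the inequality is strict.

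\medskip\noindent{\em General measures.} We choose the origin by Lemma \ref{L3.2}. Linear maps do not change the quantities in (\ref{goal}), so we may assume that $K$ is isotropic and, after multiplying $\gamma$ by a constant, that $\gamma(0)=1$. Let $\xi$ be a supergradient of $\gamma$ at $0$, and put
$$ u(y):=1+\langle\xi,y\rangle-\gamma(y),\qquad\Delta:=\E u(Y_0).$$
The function $u$ is convex and nonnegative, with $u(0)=0$. If $\Delta=0$, then $\gamma$ is affine. From $1+\langle\xi,\cdot\rangle\ge\gamma>0$ and (\ref{kls}) we get $|\xi|\le1$, and hence $u\le d+2$.

For $z=\sum_i b_iy_i$ in the simplex $F:=\conv\{y_1,\dots,y_d\}$, let $\hat u(z):=\sum_i b_iu(y_i)$. The linear part of $\gamma$ cancels in the definition of $\Gamma$, so that
\begin{equation}\label{bulge}
\Gamma(y_1,\dots,y_d)=\big\{rz\in\inn K:\ z\in\operatorname{relint}F,\ r>1,\ r\hat u(z)-u(rz)>r-1\big\}.
\end{equation}
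We compare the two terms in
$$ M_n(\mu)-M_n(\lambda_K)=\Pb(H_1\setminus H_0)-\Pb(H_0\setminus H_1).$$

First, we bound the second term from above. Let $U:=\max_i u(y_i)$. The numbers $r$ in (\ref{bulge}) satisfy $r(1-U)<1$. If $U\le1/(2d)$, it follows that
$$ \lambda_K(\Gamma(y_1,\dots,y_d))\le\big((1-U)^{-d}-1\big)\lambda_K(\conv\{0,y_1,\dots,y_d\})\le2dU.$$
For larger $U$, the bound $2dU$ is trivial. Thus $\Pb(Y_0\in\Gamma)\le2d^2\Delta$. By (\ref{tbound}) and Gr\"unbaum's inequality, $t\le1-1/e<0.633$. Now (\ref{lossid}) yields
\begin{equation}\label{loss}
\Pb(H_0\setminus H_1)\le2d^2n^d\,0.633^{\,n-d}\,\Delta.
\end{equation}

Second, we bound the first term from below. Let $L:=\aff\{Y_1,\dots,Y_d\}$, and consider the following conditions:
\begin{itemize}
\item[(i)] $\dist(0,L)\ge0.97$ and $Y_0\in\Gamma$;
\item[(ii)] $Y_{d+1},\dots,Y_n$ lie on the same side of $L$ as the origin;
\item[(iii)] $0\in\conv\{Y_{d+1},\dots,Y_n\}$.
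\end{itemize}
By (i) and (ii), the hyperplane $L$ separates $Y_0$ from the other points, and $Y_0\notin L$. So $H_0$ fails. By (iii), also $0\in\conv\{SY_{d+1},\dots,SY_n\}$, and by (i) and (\ref{key}) we have $SY_0\in\conv\{0,SY_1,\dots,SY_d\}$. So $H_1$ holds.

Given $Y_0,\dots,Y_d$ satisfying (i), condition (ii) has probability at least $0.64^n$, by (\ref{vp}). We may assume that $n\ge2d$. If (iii) fails, then almost surely some $d-1$ of the points $Y_{d+1},\dots,Y_n$ span a linear hyperplane that has all the others on one side. By Gr\"unbaum's inequality, this has probability at most $2n^d\,0.633^{\,n-2d}$. For $n\ge Cd\ln d$ and large $C$, this is at most $0.64^n/2$. In the next section (Lemma \ref{L6.1}) we show that (i) has probability at least $d^{-cd}\Delta$, with an absolute constant $c$. Hence
\begin{equation}\label{gain}
\Pb(H_1\setminus H_0)\ge\tfrac12\,0.64^n\,d^{-cd}\,\Delta.
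\end{equation}

If $C$ is large enough and $n\ge Cd\ln d$, then $(0.64/0.633)^n\ge8d^2n^d\,d^{cd}\,0.633^{-d}$. In this case, (\ref{loss}) and (\ref{gain}) give
$$ M_n(\mu)-M_n(\lambda_K)\ge\tfrac14\,0.64^n\,d^{-cd}\,\Delta,$$
which proves (\ref{goal}).
\end{proof}

\section{An Estimate for Convex Functions}\label{sec6}

It remains to show that hyperplanes cutting off small caps detect a fixed fraction of the nonlinearity of $u$.

\begin{Lemma}\label{L6.1}
Let $K$ be isotropic, and let $u$ be a convex function on $\inn K$ with $0\le u\le d+2$ and $u(0)=0$. Define $\Gamma$ by (\ref{bulge}). Then
\begin{equation}\label{6.1}
\E\big[{\bf 1}\{\dist(0,\aff\{Y_1,\dots,Y_d\})\ge0.97\}\,\lambda_K(\Gamma(Y_1,\dots,Y_d))\big]\ge d^{-cd}\,\E u(Y_1),
\end{equation}
where $c$ is an absolute constant.
\end{Lemma}

We first record a fact about planar marginals.

\begin{Lemma}\label{L6.2}
There is an absolute constant $c_0>0$ such that every log-concave density on $\R^2$ with mean zero and identity covariance matrix is at least $c_0$ on the disc of radius $0.99$ about $0$.
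\end{Lemma}

\begin{proof}
Let $U$ be a log-concave real random variable with mean $0$ and variance $1$, and put $q:=\Pb(U>0.99)$. Its fourth moment is bounded by an absolute constant. For small $q$, the Cauchy--Schwarz inequality shows that the conditional law of $0.99-U$, given $U\le0.99$, has mean $0.99+O(\sqrt q)$ and variance $1+O(\sqrt q)$. This law is log-concave and concentrated on $[0,\infty)$, so its variance is at most the square of its mean (see \cite{BMP63}). Hence $q\ge c_1$ for an absolute constant $c_1>0$.

Now let $h$ be a density as in the lemma, and suppose that $h(x)<c_0$ for some $|x|\le0.99$. Since $\{h\ge c_0\}$ is convex, we have $h<c_0$ on a halfplane $\{y:\langle y,\theta\rangle>0.99\}$ with $|\theta|=1$. Splitting this halfplane at $|y|=R$, we get $c_1\le\pi R^2c_0+2/R^2$ for all $R>0$. This is impossible if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L6.1}]
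We write $a\lesssim b$ if $a\le d^{cd}b$ for an absolute constant $c$. By (\ref{kls}), the diameter of $K$ is at most $2d+2$, and $1\lesssim\kappa_d\le\lambda(K)\lesssim1$. Put
$$ \eta:=0.004,\qquad r_j:=0.97+j\eta\quad(j=0,\dots,4),\qquad A:=\{y:r_3\le|y|\le r_4\}\subset\inn K.$$
A pair $(y,y')$ of points of $\inn K$ is called \emph{admissible} if $|y|,|y'|\ge r_3$ and the point $p$ of the segment $[y,y']$ nearest to $0$ satisfies $r_1\le|p|\le r_2$. Then $p$ has distance at least $\eta$ from both endpoints, and it is also the nearest point of the whole line. We write $p=\alpha y+(1-\alpha)y'$, so that $\alpha\ge\eta/(2d+2)$, and define
$$ \delta(y,y'):=\alpha u(y)+(1-\alpha)u(y')-u(p)\ge0.$$
Let $\Lambda$ be the Lebesgue integral of $\delta$ over all admissible pairs in $\inn K\times A$. We show that the left side of (\ref{6.1}) is $\gtrsim\Lambda$, and then that $\Lambda\gtrsim\E u(Y_1)$.

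\medskip\noindent{\em Step 1.} Suppose that $(y_1,y_2)$ is admissible and that $F=\conv\{y_1,\dots,y_d\}$ spans a hyperplane at distance at least $r_0$ from $0$. We claim that
\begin{equation}\label{6.2}
\lambda_K(\Gamma(y_1,\dots,y_d))\gtrsim{\rm vol}_{d-1}(F)\,\delta(y_1,y_2).
\end{equation}
The function $\hat u-u$ is concave and nonnegative on $F$, and its value at $p$ is $\delta:=\delta(y_1,y_2)\le d+2$. Let $\tau:=\eta/(2d+2)$ and $F':=p+\tau(F-p)$. For $z\in F'$ we have $\hat u(z)-u(z)\ge\delta/2$ and $|z|\le r_3$. In particular, $(1+\eta)z\in\inn K$, and convexity gives
$$ u((1+\eps)z)\le u(z)+\eps(d+2)/\eta\qquad(0\le\eps\le\eta).$$
If $0<\eps<\eps_0:=\eta\delta/(4d+8)$, it follows that
$$ (1+\eps)\hat u(z)-u((1+\eps)z)\ge\delta/2-\eps(d+2)/\eta>\eps.$$
By (\ref{bulge}), the set $\Gamma(y_1,\dots,y_d)$ contains all points $rz$ with $z\in\operatorname{relint}F'$ and $1<r<1+\eps_0$. Their volume is at least $r_0\eps_0\tau^{d-1}{\rm vol}_{d-1}(F)$, which proves (\ref{6.2}).

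\medskip\noindent{\em Step 2.} Given an admissible pair $(Y_1,Y_2)$, we add the points $Y_3,\dots,Y_d$ one at a time. Let $E$ be a flat of dimension at most $d-2$ whose nearest point to $0$ is $he_1$, with $|e_1|=1$ and $r_0\le h\le r_2$. Choose a unit vector $e_2$ orthogonal to $e_1$ and to the direction space of $E$. By Lemma \ref{L6.2}, a uniform point $y$ of $K$ satisfies
$$ |\langle y,e_1\rangle-h|\le\eta^2/\sqrt d,\qquad\eta\le\langle y,e_2\rangle\le2\eta$$
with probability at least $2c_0\eta^3/\sqrt d$, since this rectangle lies in the disc of radius $0.99$. For such $y$, let $v$ be its component orthogonal to $e_1$ and to the direction space of $E$. Then $\dist(y,E)\ge|v|\ge\eta$, and
$$ h\ge\dist(0,\aff(E\cup\{y\}))=\frac{h|v|}{\sqrt{|v|^2+(\langle y,e_1\rangle-h)^2}}\ge h\Big(1-\frac{\eta^2}{2d}\Big).$$
We start with the line through $Y_1,Y_2$ and apply this $d-2$ times. The distances from $0$ remain at least $r_1(1-\eta^2/2)>r_0$. Thus, with conditional probability at least $(2c_0\eta^3/\sqrt d)^{d-2}\gtrsim1$, the hyperplane $\aff\{Y_1,\dots,Y_d\}$ has distance at least $r_0$ from $0$, and ${\rm vol}_{d-1}(F)\ge\eta^{d-1}/(d-1)!$. Together with (\ref{6.2}), this shows that the left side of (\ref{6.1}) is $\gtrsim\Lambda$.

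\medskip\noindent{\em Step 3.} For every $y\in\inn K$ with $|y|\ge r_3$, the points $y'\in A$ for which $(y,y')$ is admissible contain a ball of radius $\eta/2$. In fact, take a line through $y$ at distance $(r_1+r_2)/2$ from $0$. On it, take the point of norm $(r_3+r_4)/2$ that lies beyond the nearest point to $0$, as seen from $y$. Moving this endpoint by at most $\eta/2$ changes the distance of the segment from $0$ by at most $\eta/2$.

For $0\le r<1$, let $m(r)$ be the mean value of $u$ on the sphere of radius $r$ about $0$. The function $m$ is convex and nonnegative, with $m(0)=0$. Hence it is nondecreasing, and $m(r_3)-m(r_2)\ge\eta\,m(r_3)$. The set of admissible pairs in $A\times A$ is invariant under rotations. The mean value of $\delta$ over the rotations of such a pair is
$$ \alpha m(|y|)+(1-\alpha)m(|y'|)-m(|p|)\ge m(r_3)-m(r_2).$$
Consequently,
$$ \Lambda\ge\lambda(A)\,\kappa_d(\eta/2)^d\,\eta\,m(r_3)\gtrsim m(r_3).$$
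Applying Jensen's inequality on balls of radius $\eta$, we deduce that
\begin{equation}\label{6.3}
\int_{r_3B}u\,\D\lambda\le\kappa_d\,m(r_3)\lesssim\Lambda,\qquad u^*:=\max_{r_2B}u\le\frac1{\kappa_d\eta^d}\int_{r_3B}u\,\D\lambda\lesssim\Lambda.
\end{equation}
Finally, every admissible pair satisfies $\delta(y,y')\ge\eta u(y)/(2d+2)-u^*$. We integrate this over the ball of points $y'$ found above, and then over $y$. This gives
$$ \int_{K\setminus r_3B}u\,\D\lambda\lesssim\Lambda+u^*\lambda(K)\lesssim\Lambda.$$
With (\ref{6.3}), we get $\E u(Y_1)\lesssim\Lambda$, which completes the proof.
\end{proof}

\section{The Critical Exponent}\label{sec7}

For $s<-1$, the number $\alpha=d-1/s$ lies between $d$ and $d+1$. The measures in the next theorem are then $s$-concave. Hence the ball is not extremal in any class of $s$-concave measures larger than $\C$, for any number of points exceeding $d+1$.

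\begin{Theorem}\label{T7.1}
Let $0<\alpha<d+1$ and $n\ge d+1$. Let $\mu$ be the probability measure on $B$ with density proportional to $(1+\eps x_1)^{-\alpha}$. If $\eps>0$ is sufficiently small, then $\E f_0(P_{n+1})>\E f_0(Q_{n+1})$.
\end{Theorem}

\begin{proof}
For a measurable function $\varphi$ on $B$ with small supremum norm, let $\Phi(\varphi)$ be the value of $M_n$ for the measure with density proportional to $1+\varphi$. It is the quotient of two bounded multilinear forms evaluated at $1+\varphi$, so that
$$ \Phi(\varphi)=\Phi(0)+\Phi_1(\varphi)+\Phi_2(\varphi)+O(\|\varphi\|_\infty^3).$$
Here $\Phi_1$ is linear, $\Phi_2$ is quadratic, and both are bounded and invariant under orthogonal maps. Thus $\Phi_1(x_1)=0$, and $\ell:=\Phi_1(x_1^2)=\Phi_1(|x|^2)/d$.

We first show that $\ell<0$. Take $K=B$ and $\gamma(y)=1-\eps|y|^2$ in Lemma \ref{L5.3}, and let $\mu_\eps$ be the image measure. The Jacobian of $S$ is $(1+\eps|y|^2)(1-\eps|y|^2)^{-(d+1)}$. After a dilation by the factor $1-\eps$, the measure $\mu_\eps$ has on $B$ a density proportional to $1-(d+2)\eps|x|^2+O(\eps^2)$. Therefore,
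\begin{equation}\label{7.1}
M_n(\mu_\eps)-M_n(\lambda_B)=-d(d+2)\ell\,\eps+O(\eps^2).
\end{equation}
On the other hand, the integrand in (\ref{ident}) is nonnegative, since $B$ is symmetric. Fix linearly independent $y_1,\dots,y_d\in\inn B$. By (\ref{bulge}) with $u(y)=\eps|y|^2$, as $\eps\to0$,
$$ \frac{\lambda_B(\Gamma(y_1,\dots,y_d))}{\eps}\ \longrightarrow\ \frac{\dist(0,\aff F)}{\kappa_d}\int_F\Big(\sum_i b_i|y_i|^2-|z|^2\Big)\,\D z>0,$$
where $z=\sum_i b_iy_i$. Moreover, $t(y,y_1,\dots,y_d)$ converges, uniformly in $y$, to the measure of the smaller cap cut off by $\aff F$, which is less than $1/2$. By (\ref{ident}) and Fatou's lemma, the left side of (\ref{7.1}), divided by $\eps$, has a positive lower limit. Hence $\ell<0$.

For $\varphi=(1+\eps x_1)^{-\alpha}-1$ and any $\alpha>0$, the expansion of $\Phi$ reads
$$ \Phi(\varphi)-\Phi(0)=\Big(\frac{\alpha(\alpha+1)}2\,\ell+\alpha^2\Phi_2(x_1)\Big)\eps^2+O(\eps^3).$$
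If $\alpha=d+1$, the map $x\mapsto x/(1+\eps x_1)$ takes the measure to the uniform distribution on an ellipsoid, so the left side vanishes. This determines $\Phi_2(x_1)=-(d+2)\ell/(2d+2)$. For general $\alpha$, we arrive at
$$ \Phi(\varphi)-\Phi(0)=\frac{\alpha\ell}2\Big(1-\frac\alpha{d+1}\Big)\eps^2+O(\eps^3).$$
This is negative for $0<\alpha<d+1$ and small $\eps>0$, and (\ref{efron}) gives the assertion.
\end{proof}

\section{Concluding Remarks}\label{sec8}

We expect that (\ref{5.1}) holds for all $\mu\in\C$ and all $n\ge d+1$. What is missing is the range $n<Cd\ln d$ for measures without a centre, where we have only $M_n(\mu)\ge M_{n-1}(\lambda_B)$, from Theorem \ref{T4.1}. This range includes the four-point problem for non-symmetric log-concave measures in the plane. The identity (\ref{ident}) locates the difficulty: the only negative contributions come from hyperplanes that have more than half of the mass on the side away from the origin.

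It is also natural to ask whether the second inequality in (\ref{4.2}) can be strengthened to $p_n(\mu)\le p_n(\lambda_B)$. For $n=d+2$ and measures with a centre, this is contained in Theorem \ref{T5.1}.

Finally, Corollary \ref{C5.2} identifies the supremum of the expected vertex number over spherically convex sets of all sizes. It does not decide whether caps are extremal among the spherically convex sets of a prescribed volume.

\end{document}
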